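\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}

\title[Sharp exponential moments of $\log\zeta$]{Sharp exponential moments of the logarithm of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean of $\exp(2k\Re e^{-i\theta}\log\zeta(\frac12+it))$ over $[T,2T]$ for $|\theta|\le\pi/2$. With no hypothesis on the zeros, we show that its order is $(\log T)^{k^2}$ whenever $k(\cos\theta+|\sin\theta|)\le2$. For the argument of $\zeta$ the range extends slightly beyond $2$. Under the Riemann Hypothesis we give a bound for all $k$ and $\theta$ with a smaller dependence on $k$. These results improve the unconditional and the conditional case of a theorem of Inoue.
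\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the main results}}

\subsection{Introduction}
For $k\ge0$ and $|\theta|\le\frac\pi2$, put
\[
M_{k,\theta}(T)=\int_T^{2T}\exp\bigl(2k\Re e^{-i\theta}\log\zeta(\tfrac12+it)\bigr)\,dt,
\]
where the logarithm is continued horizontally from $+\infty$. For $\theta=0$ this is the $2k$-th moment of $|\zeta|$. For $\theta=\pm\frac\pi2$ it is an exponential moment of $S(t)=\frac1\pi\Im\log\zeta(\frac12+it)$, the error term in the zero counting formula. The model of Keating and Snaith \cite{KS} predicts the order $T(\log T)^{k^2}$.

For $\theta=0$, Heap, Radziwi\l\l\ and Soundararajan \cite{HRS} proved the predicted upper bound for $k\le2$, and the lower bound is known for all $k$ (see \cite{HS}). Under the Riemann Hypothesis (RH), Harper \cite{Ha} refined Soundararajan's method \cite{So} to obtain the upper bound for all $k$.

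For $\theta=\pm\frac\pi2$, Najnudel \cite{Na} obtained the exponent $k^2+\e$ under RH. For general $\theta$ and very small $k$, Inoue and Li \cite{IL} obtained the exponent $k^2+O(k^3)$ unconditionally. Inoue \cite[Theorem 1]{In} then bounded $M_{k,\theta}(T)$ under a zero density estimate $N(\sigma,T)\ll T^{1-\lambda(\sigma-1/2)}\Phi(T)$. His range is $k<a_\theta\lambda$, where $a_\theta<\frac34(\cos\theta+|\sin\theta|)^{-1}$ and $a_{\pm\pi/2}=\frac1{2\pi}$. For $S(t)$, Ingham's density estimate gives the range $k<\frac2{3\pi}=0.212\ldots$, with an exponent of $\log T$ larger than $k^2$. A zero-free half-plane such as that of \cite{OA} does not help here, because $\lambda$ is limited by $\sigma$ near $\frac12$. Under RH, Inoue's theorem gives
\begin{equation}\label{inoue}
M_{k,\theta}(T)\ll e^{e^{O(k)}}T(\log T)^{k^2}\qquad\bigl(T\ge T_0e^{C(k\log(k+3))^2}\bigr).
\end{equation}

Recently Hughes \cite{Hu} deduced from RH sharp tail bounds for $S(t)$, and with them the order of $M_{k,\pm\pi/2}(T)$ for every fixed $k$. He states these results without hypothesis, citing a theorem of Alp\"oge that places all nontrivial zeros on the critical line. We have not been able to examine that theorem, and we treat RH as a hypothesis. If RH is granted, the upper bound in Theorem \ref{T1} below also follows from \eqref{inoue}, while Theorem \ref{T2} becomes unconditional.

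\subsection{Statement of the main results}

\begin{theorem}\label{T1}
Let $k\ge0$ and $|\theta|\le\frac\pi2$ satisfy
\begin{equation}\label{range}
k(\cos\theta+0.999\,|\sin\theta|)<2.
\end{equation}
Then, unconditionally, $M_{k,\theta}(T)\asymp T(\log T)^{k^2}$ for large $T$. The estimate is uniform on compact subsets of the region \eqref{range}.
\end{theorem}

This region contains the range that Inoue's theorem would give under the Density Hypothesis. Together with Ingham's fourth moment and Markov's inequality, the theorem gives the following.

\begin{corollary}
We have $M_{k,\theta}(T)\asymp_{k,\theta}T(\log T)^{k^2}$ whenever $k(\cos\theta+|\sin\theta|)\le2$. Moreover,
\[
\int_T^{2T}e^{2\pi kS(t)}\,dt\asymp T(\log T)^{k^2}\qquad(|k|\le2.002).
\]
For $0\le V\le2\log\log T$, the set of $t\in[T,2T]$ with $\pi|S(t)|>V$ has measure $\ll Te^{-V^2/\log\log T}$.
\end{corollary}

Our second result improves \eqref{inoue}. Define
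\[
c(\theta)=\cos\theta\,\log(2\cos\theta)+\theta\sin\theta .
\]
This function increases with $|\theta|$ from $c(0)=\log2$ to $c(\pm\frac\pi2)=\frac\pi2$.

\begin{theorem}\label{T2}
Assume RH. There are absolute constants $C,T_0$ such that, for all $k\ge0$, $|\theta|\le\frac\pi2$ and $T\ge T_0$,
\[
M_{k,\theta}(T)\le\exp\Bigl(C\,\frac{e^{2c(\theta)k}}{k+1}\Bigr)T(\log T)^{k^2}.
\]
\end{theorem}

In particular, the constant in Harper's theorem may be taken to be $\exp(C4^k/(k+1))$.

We do not reach all $k$ without RH. That would imply the Lindel\"of Hypothesis when $\theta=0$, and $S(t)=o(\log t)$ when $\theta=\pm\frac\pi2$. For intermediate $\theta$, Theorem \ref{T1} also stops short of $k=2$.

\subsection{Plan of the paper and comments on the proofs}
The proof of Theorem \ref{T1} uses no zero density estimate. We bound the argument of $\zeta$ by the sizes of its partial sums. These are Dirichlet polynomials, so we can average them jointly with the small primes. This avoids the problem of the independence of primes and zeros raised in \cite{In}.

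Section \ref{S2} bounds the argument of an exponential sum in terms of its coefficients. Counting the zeros of a real part, and doubling them by symmetry, is Backlund's method \cite{Ba}. The use of a polynomial that is small where the coefficients are large has a precedent in Borwein, Erd\'elyi and K\'os \cite{BEK}.

Section \ref{S3} decides which products of partial sums to average. The mean value theorem allows total length $T$. In the twisted fourth moment of Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR}, $\zeta^2$ counts as length $T^{3/4}$ only, and this takes us past $k=2$. The choice of products is a bin packing problem, which we treat by weighting functions as in \cite{JDUGG}.

Section \ref{S4} contains the mean value estimates. The splitting of the primes and the truncated exponentials follow \cite{Ha,RS,HRS}. Sections \ref{S5} and \ref{S6} prove the two theorems.

\section{\textbf{The argument of an exponential sum}}\label{S2}

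For $0<b<1$ and $\xi\in\mathbb C$, let $G_b(\xi)=\max_\pm\log|(\xi\pm\sqrt{\xi^2-b^2})/b|$ and $q_b(\xi)=G_b(1)-G_b(\xi)$. These functions are even and continuous, and
\begin{equation}\label{qb}
q_b(\xi)=\int_{\max(|\xi|,b)}^1\frac{du}{\sqrt{u^2-b^2}}\qquad(-1\le\xi\le1).
\end{equation}
For a finite set $\cB\subset(0,1)$, a \emph{$\cB$-profile} is a combination $q=\sum_{b\in\cB}c_bq_b$ with $c_b\ge0$. Its \emph{mass} is $\|q\|=\sum c_b$.

\begin{proposition}\label{P1}
Let $0<\eta<1$, and let $K$ be large in terms of $\cB$. There are $\e\in(0,1)$, $R\ge10K$ and $n_0$, depending only on $\cB,\eta,K$, with the following property. Let $n\ge n_0$ be an integer and $q$ a $\cB$-profile with $\|q\|\le1$. Suppose that
\begin{equation}\label{rep}
F(w)=\sum_je^{n\xi_jw}g_j(w),\qquad\sum_je^{-nq(\xi_j)}\max_{|w|\le R}|g_j(w)|\le e^{\e n},
\end{equation}
where the sum is finite, $\xi_j\in[-1,1]$, and each $g_j$ is holomorphic on $|w|\le R$. Suppose also that $F(-\bar w)=\overline{F(w)}$, that $|F(K)|\ge e^{(K-\e)n}$, and that $F\ne0$ on $[0,K]$. Then, with the argument varying continuously along $[0,K]$,
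\[
|\arg F(K)-\arg F(0)|\le\bigl(\tfrac\pi2\|q\|+\eta\bigr)n.
\]
\end{proposition}

\subsection{Preliminaries}
Let $\mathsf T_d$ be the Chebyshev polynomial, and put
\[
Q(\xi)=\prod_{b\in\cB}\frac{\mathsf T_{d_b}(\xi/b)}{\mathsf T_{d_b}(1/b)},\qquad d_b=2\lfloor nc_b/2\rfloor .
\]
Then $Q$ is even, $Q(1)=1$ and $\deg Q\le\|q\|n$. Its zeros are real and have modulus at most $1-\delta_0$, where $\delta_0=1-\max\cB$. Since $|\mathsf T_d(\xi/b)|\le e^{dG_b(\xi)}$ and $\mathsf T_d(1/b)\ge\frac12e^{dG_b(1)}$, we have
\begin{equation}\label{Q}
Q(\xi)\ll_{\cB}e^{-nq(\xi)}\qquad(|\xi|\le2).
\end{equation}

Write $\partial=n^{-1}d/dw$. Given $\e$, choose $\delta\in(0,1)$ such that $|q_b(\xi')-q_b(\xi)|\le\e$ for $b\in\cB$, $\xi\in[-1,1]$ and $|\xi'-\xi|\le\delta$. Put $R=10K+2/\delta$. For $l\le n$ and $|w|\le3K$, Cauchy's estimates and \eqref{Q} give
\[
|\partial^lg_j(w)|\le(\delta/2)^l\max|g_j|,\qquad Q^{(l)}(\xi_j)/l!\ll\delta^{-l}e^{\e n-nq(\xi_j)}.
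\]
Expanding $Q$ about $\xi_j$, we obtain
\begin{equation}\label{Qg}
Q(\xi_j+\partial)g_j(w)\ll e^{\e n-nq(\xi_j)}\max|g_j|\qquad(|w|\le3K).
\end{equation}

\subsection{Proof of Proposition \ref{P1}}
Suppose that the conclusion fails. On the real axis, $\frac12(F(w)+F(-w))$ and $\frac1{2i}(F(w)-F(-w))$ equal $\Re F$ and $\Im F$. Let $U$ be one of these two functions with $|U(K)|\ge\frac12|F(K)|$. It is even or odd, and it again has a representation \eqref{rep}. It has at least $(\|q\|+2\eta/\pi)n-2$ distinct zeros in $(-K,K)$.

By Rolle's theorem, an operator $\partial-u$ with $u$ real lowers the number of these zeros by at most one. As $Q(\partial)U$ is even or odd, it has at least $\eta n/4$ zeros in $[0,K]$. Put
\[
g=e^{-nw}U,\qquad H=Q(1+\partial)g=e^{-nw}Q(\partial)U.
\]
By \eqref{Qg}, $|H(w)|\le e^{3\e n}\max(1,e^{-2n\Re w})$ for $|w|\le3K$.

Apply the Poisson--Jensen formula in the disc $|w-K|\le(1+\tau)K$, where $0<\tau<1$. On its boundary $\Re w\ge-\tau K$, and $\Re w<0$ only on an arc of angle $O(\sqrt\tau)$. At a point with $|w-K|\le K/2$, each zero in $[0,K]$ contributes at most $-\tau/12$. Hence
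\[
n^{-1}\log|H(w)|\le3\e+O(K\tau^{3/2})-\eta\tau/48\qquad(|w-K|\le K/2).
\]
We choose $\tau$, and then $\e$, so that the right side is at most $-2\e$.

It remains to recover $g(K)$ from $H$. Let $Q_1$ be the Taylor polynomial of degree $n-1$ of $1/Q(1+x)$ at $0$. Then $1=Q_1(x)Q(1+x)+Q_2(x)$, where $Q_2$ contains only powers $x^l$ with $n\le l\le2n$. Both $Q(1+x)$ and its reciprocal are majorized coefficientwise by $(1-x/\delta_0)^{-n}$. So the coefficients of $x^l$ in $Q_1$ and $Q_2$ have modulus at most $(4n/\delta_0)^l/l!$.

On $|w-K|\le K/2$ we have $|g|\le e^{(C_1+1)n}$, where $C_1=\max_{b\in\cB}G_b(1)$. The identity $g=Q_1(\partial)H+Q_2(\partial)g$ and Cauchy's estimates now give
\[
|g(K)|\le e^{-2\e n}\sum_{l\ge0}\Bigl(\frac8{\delta_0K}\Bigr)^l+e^{(C_1+1)n}\sum_{l\ge n}\Bigl(\frac8{\delta_0K}\Bigr)^l\le4e^{-2\e n},
\]
provided $K\ge8e^{C_1+3}/\delta_0$. For large $n$ this contradicts $|g(K)|\ge\frac12e^{-\e n}$.\qed

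\section{\textbf{A packing problem}}\label{S3}

Call a list $(\alpha_1,\dots,\alpha_r)$ of numbers in $(0,\frac38]$ \emph{admissible} if $\sum\alpha_i\le1$ and the number $\frac38$ occurs either twice or not at all. Repetitions are allowed.

\begin{proposition}\label{P2}
There is a finite set $\cB\subset(0,1)$ with the following property. Let $\cA\subset(0,\frac38]$ be finite. Let $f:\cA\to[0,\infty)$ satisfy $\sum f(\alpha_i)\le1$ for every admissible list from $\cA$. Then there is a $\cB$-profile $q$ with $\pi\|q\|\le0.999$ and $f(\alpha)\le q(1-2\alpha)$ for all $\alpha\in\cA$.
\end{proposition}

\subsection{Preliminaries}

\begin{lemma}\label{weights}
There is a finite set $\cB\subset(0,1)$ such that, for each $a\in(0,\frac38]$, some $\cB$-profile $q$ with $\pi\|q\|\le0.999$ satisfies $\sum_iq(1-2\alpha_i)\ge1$ whenever
\begin{equation}\label{bin}
\tfrac38\ge\alpha_1=\alpha_2\ge\dots\ge\alpha_r\ge a,\qquad\alpha_1+\dots+\alpha_r>1-a.
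\end{equation}
\end{lemma}

\begin{proof}
First let $a>\frac14$. If $r=2$, then $1-2\alpha_1\le\min(a,1-2a)$. It therefore suffices to have $q(1-2a)\ge\frac13$ and $q(\min(a,1-2a))\ge\frac12$. For $a\le\frac3{10}$ take $q=0.165q_{1/2}+0.152q_{3/10}$, which has $q(\frac12)>0.335$ and $q(\frac3{10})>0.502$. For $a>\frac3{10}$ take $q=0.3q_{1/3}$, which has $q(\frac25)>0.342$ and $q(\frac13)>0.528$. In both cases $\pi\|q\|<0.996$.

Now let $a\le\frac14$, and put $\beta=\min(\frac38,\frac12-a)$. Then \eqref{bin} implies $\sum\min(\alpha_i,\beta)\ge1-a$. This is clear if $\alpha_1\le\beta$. Otherwise $\beta=\frac12-a$, and $r\ge3$ because $\alpha_1+\alpha_2\le1-a$. The sum is then at least $2\beta+a=1-a$.

So we must majorize $\min(\alpha,\beta)/(1-a)$ for $\alpha\ge a$. We first allow integrals of the $q_u$. Put
\[
b=1-2a,\qquad b_0=1-2\beta,\qquad\phi(u)=\sqrt{u^2-b_0^2},\qquad g(u)=\operatorname{arccosh}(1/u).
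\]
Differentiating \eqref{qb} in $\xi$ shows that $\frac1\pi\int_{b_0}^1q_u(1-2\alpha)\,d\phi(u)=\min(\alpha,\beta)$ for $0\le\alpha\le\frac12$. For $|\xi|\le b\le u$ we have $q_u(\xi)=g(u)$. Hence
\[
q=\frac1{\pi(1-a)}\Bigl(\int_{b_0}^bq_u\,d\phi(u)+\frac{q_b}{g(b)}\int_b^1g(u)\,d\phi(u)\Bigr)
\]
satisfies $q(1-2\alpha)=\min(\alpha,\beta)/(1-a)$ for $a\le\alpha\le\frac12$.

To bound its mass, integrate by parts and apply Jensen's inequality to the concave function $\phi$. This gives
\[
(1-a)\pi\|q\|=\frac1{g(b)}\int_b^1\frac{\phi(u)\,du}{u\sqrt{1-u^2}}\le\phi\Bigl(\frac{\arccos b}{g(b)}\Bigr).
\]
With $v=a/(1-a)\in(0,\frac13]$ we have
\[
\frac{\arccos b}{g(b)}=\frac{\arctan\sqrt v}{\operatorname{artanh}\sqrt v}\le\frac{3-v}{3+v},
\]
because $\sum_{j\ge0}v^{2j+1}/(4j+3)\ge\frac v3\sum_{j\ge0}v^{2j}/(4j+1)$. Therefore
\[
(\pi\|q\|)^2\le\varrho(v)^2-\max\Bigl(\frac{1+v}4,\,2v\Bigr)^2,\qquad\varrho(v)=\frac{(1+v)(3-v)}{3+v}.
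\]
On $[0,\frac13]$ we have $1\le\varrho\le\frac{16}{15}$ and $\frac2{25}\le\varrho'\le\frac13$, so $\frac1{14}<\varrho\varrho'<\frac47$. The right side therefore increases up to $v=\frac17$ and decreases afterwards. Its maximum is
\[
\Bigl(\frac{80}{77}\Bigr)^2-\Bigl(\frac27\Bigr)^2=\frac{5916}{5929}<0.999^2.
\]

Finally we pass to a finite set $\cB$ independent of $a$. Let $b_1<1$ be close to $1$. For $u>b_1$, \eqref{qb} gives $q_u\le2(1-u)^{-1/2}q_{1/2}$ on $[0,1]$. On $[\frac34,1)$ the measure defining $q$ has bounded density, apart from an atom of mass $O(1-b)$ at $b$. So replacing these $q_u$ by their majorants adds $O(\sqrt{1-b_1})$ to the mass.

The function $q_u(\xi)/(1-\xi)$ extends to a positive continuous function on $[\frac14,b_1]\times[0,1]$. Hence the remaining $u$ can be rounded to a fine finite grid, at the cost of a factor arbitrarily close to $1$. We take $\cB$ to be this grid together with $\frac3{10},\frac13,\frac12$.
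\end{proof}

\subsection{Proof of Proposition \ref{P2}}
By linear programming duality, it suffices to show that $\sum_\alpha\omega(\alpha)f(\alpha)\le0.999$ for every nonzero $\omega:\cA\to[0,\infty)$ such that
\[
\sum_\alpha\omega(\alpha)q_b(1-2\alpha)\le\pi\qquad(b\in\cB).
\]
For large $M$, take $\lfloor M\omega(\alpha)\rfloor$ items of each size $\alpha$. Pack them in order of decreasing size into bins of capacity $1$, placing each item in the first bin that has room. Let $B$ be the number of bins used, and $a$ the size of the item that opens the last bin.

For each $\alpha$, discard the last bin opened by an item of that size. Every remaining bin begins with two equal items, so its contents are admissible. Thus $M\sum\omega(\alpha)f(\alpha)\le B+O(1)$.

At the moment when the last bin is opened, every remaining bin satisfies \eqref{bin}. With $q$ from Lemma \ref{weights}, it follows that
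\[
B\le M\sum_\alpha\omega(\alpha)q(1-2\alpha)+O(1)\le M\pi\|q\|+O(1).
\]
Now let $M\to\infty$.\qed

\section{\textbf{Mean values weighted by the small primes}}\label{S4}

From now on $T$ is large, and $t\in[T,2T]$ is not the ordinate of a zero. Put $L=\log T$, $s_0=\frac12+it$, $z=ke^{-i\theta}$ and $\kappa=k+1$. For integers $n\ge1$ define
\begin{gather*}
X_n=T^{1/n^4},\qquad P_n=\sum_{p\le X_n}p^{-s_0},\qquad\Delta_n=P_n-P_{n+1},\\
\cG_n=\{t\in[T,2T]:|\Delta_m|\le m^{2/3}\text{ for all }m\ge n\},\qquad d\nu_n=\frac{|e^{zP_n}|^2}{TL^{k^2}}\,1_{\cG_n}\,dt.
\end{gather*}
We have $P_m=0$ for $m>2L^{1/4}$. In particular $P_n\ll L^{5/12}$ on $\cG_n$, so that $|e^{P_n}|=T^{o(1)}$ there. Let $C_0$ be a large absolute constant.

\begin{proposition}\label{P3}
Let $n_1,N$ be integers with $C_0\kappa^3\le n_1\le N$ and $N>2L^{1/4}$. Let $\cR_n\subset\cG_n$ be measurable sets. Suppose that, for $n_1\le n\le N$,
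\[
2\Re z(\log\zeta(s_0)-P_n)\le E_n\quad\text{on}\quad\bigcap_{n\le m<N}\cR_m,
\]
the empty intersection being $[T,2T]$. Then, with an absolute implied constant,
\[
\frac{M_{k,\theta}(T)}{TL^{k^2}}\ll e^{E_{n_1}}+\sum_{n_1\le n<N}e^{E_{n+1}+2kn^{2/3}}\bigl(\nu_n(\cR_n^c)+n^{-2n}\bigr).
\]
\end{proposition}

Next let $1/(8h)\ge2$ be an integer, and put $\cA=\{2h,3h,\dots,\frac38\}$. Fix smooth functions $W_\alpha:\mathbb R\to[0,1]$ for $\alpha\in\cA$ as follows. If $\alpha<\frac38$, then $W_\alpha$ equals $1$ on $[-1,\alpha-h]$ and is supported in $[-2,\alpha-h/2]$. The function $W_{3/8}$ equals $1$ on $[-1,\frac32]$ and is supported in $[-2,2]$. Put
\[
Z_\alpha(v)=\sum_{m\ge1}W_\alpha\Bigl(\frac{\log m}L\Bigr)m^{-s_0-v/L}.
\]
Mellin inversion, followed by a shift of the contour far to the left, gives
\begin{equation}\label{Zzeta}
Z_{3/8}(v)=\zeta(s_0+v/L)+O(T^{-2})\qquad(0\le\Re v\ll L,\ |\Im v|\le\sqrt T).
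\end{equation}

\begin{proposition}\label{P4}
Let $k\le3$. There is an integer $A=A(h)\ge1$ such that, for $n\ge n_0(h)$, every admissible list from $\cA$ and all real $y_i$,
\[
\int\prod_{i=1}^r|Z_{\alpha_i}(iy_i)e^{-P_n}|^2\,d\nu_n\ll_hn^A\prod_{i=1}^r(1+|y_i|)^A.
\]
\end{proposition}

\subsection{Preliminaries}
Let $\fX(p)$ be independent random variables, uniform on the unit circle. Inside an expectation, $p^{-it}$ is always replaced by $\fX(p)$. Put
\[
\EE_n\Psi=\frac{\EE(|e^{zP_n}|^2\Psi)}{\EE|e^{zP_n}|^2},\qquad\|\Psi\|_l=(\EE_n|\Psi|^l)^{1/l}.
\]

\begin{lemma}\label{hoef}
Let $\Psi=\sum\Psi_p$ be a finite sum, where $\Psi_p$ is a function of $\fX(p)$ with $\EE\Psi_p=0$ and $|\Psi_p|\le\gamma_p$. Put $\mu=\kappa\sum_{p\le X_n}\gamma_p/\sqrt p$ and $\varsigma^2=\sum\gamma_p^2$. Then, for $l\ge1$ and $x>0$,
\[
\|\Psi\|_l\ll\mu+\varsigma\sqrt l,\qquad\log\EE_ne^{x|\Psi|}\ll1+x\mu+x^2\varsigma^2.
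\]
\end{lemma}

\begin{proof}
Under $\EE_n$ the $\fX(p)$ remain independent. Their laws change by $O(\kappa/\sqrt p)$ in total variation for $p\le X_n$, and are otherwise unchanged. Thus $\EE_n\Psi\ll\mu$. Apply Hoeffding's inequality to the real and imaginary parts of $\Psi-\EE_n\Psi$.
\end{proof}

\begin{lemma}\label{transfer}
Let $r\ge0$ be an integer and $n\ge C_0(\kappa+r)^3$. Put $e_m(x)=\sum_{l\le m}x^l/l!$ and $\cN=\prod_{m\ge n}e_m((z-r)\Delta_m)$. Then $\cN$ has length at most $T^{1/n^2}$, and $|\cN|\asymp|e^{(z-r)P_n}|$ on $\cG_n$. For every random variable $\Psi$,
\begin{equation}\label{tr1}
\EE|\Psi\cN|^2\ll L^{k^2}\|\Psi e^{-rP_n}\|_4^2.
\end{equation}
For every Dirichlet polynomial $D$ of length at most $T^{1-1/n^2}$,
\begin{equation}\label{tr2}
\int|De^{-rP_n}|^2\,d\nu_n\ll\frac1{TL^{k^2}}\int_T^{2T}|D\cN|^2\,dt\ll\|De^{-rP_n}\|_4^2.
\end{equation}
The implied constants are absolute.
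\end{lemma}

\begin{proof}
The first two claims follow from $\sum_{m\ge n}m^{-3}\le n^{-2}$ and
\begin{equation}\label{taylor}
|e_m(x)e^{-x}-1|\le e^{2|x|}|x|^{m+1}/(m+1)!\le e^{5|x|-m}.
\end{equation}
By \eqref{taylor} we also have $|\cN|\le|e^{(z-r)P_n}|\Theta$, where $\Theta=\prod_{m\ge n}(1+e^{5(\kappa+r)|\Delta_m|-m})$. Since $\sum_{X_{m+1}<p\le X_m}1/p\ll1$, independence and Lemma \ref{hoef} give
\[
\EE_n\Theta^4\le\prod_{m\ge n}\bigl(1+e^{O((\kappa+r)^2)-m}\bigr)\ll1.
\]
Also $\EE|e^{zP_n}|^2\le\exp(k^2\sum_{p\le X_n}1/p)\le L^{k^2}$. The Cauchy--Schwarz inequality now gives \eqref{tr1}. The mean value theorem for Dirichlet polynomials then gives \eqref{tr2}.
\end{proof}

Take $r=0$ and $D=(m^{-2/3}\Delta_m)^{7m}$, where $m\ge n-1$. Since $\|\Delta_m\|_{28m}\ll\sqrt m$, we obtain
\begin{equation}\label{bad}
\nu_n(|\Delta_m|>m^{2/3})\ll\frac1{TL^{k^2}}\int_T^{2T}1_{|\Delta_m|>m^{2/3}}|\cN|^2\,dt\ll m^{-2m}.
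\end{equation}

Define the random Euler product $\cZ(v)=\prod_{p\le T^2}(1-\fX(p)p^{-1/2-v/L})^{-1}$.

\begin{lemma}\label{fourth}
Fix $\vartheta<\frac14$, and let $D=\sum_{m\le T^\vartheta}d_mm^{-s_0}$ with $d_m\ll_\e m^\e$. For real $y$ with $|y|\le\sqrt T$,
\[
\frac1T\int_T^{2T}|\zeta(s_0+iy/L)|^4|D|^2\,dt\ll1+\max_{|v|\le81}\EE|\cZ(iy+v)^2D|^2.
\]
\end{lemma}

\begin{proof}
Translate $t$, and rotate the $\fX(p)$ accordingly. It then suffices to treat $y=0$ with a smooth weight $\Phi(t/T')$, where $\Phi$ is supported in $[1,2]$ and $T'\asymp T$.

For shifts $u_j\ll1/L$, Theorem 1.1 of \cite{BBLR} evaluates
\[
\int\zeta(s_0+u_1)\zeta(s_0+u_2)\zeta(\bar s_0+u_3)\zeta(\bar s_0+u_4)|D|^2\Phi(t/T')\,dt
\]
as a sum of six terms, with an error $O(T^{1/2+2\vartheta+\e}+T^{3/4+\vartheta+\e})$. Each term is $\int\Phi(t/T')(t/2\pi)^{O(1/L)}dt$ times the value of the following expression at a signed permutation of the shifts:
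\[
\Sigma=\frac{\prod_{i\le2<j}\zeta(1+u_i+u_j)}{\zeta(2+u_1+u_2+u_3+u_4)}\sum_g\sum_{(a,b)=1}\frac{d_{ga}\overline{d_{gb}}}{gab}\prod_{p\mid ab}\frac{S_p(\operatorname{ord}_pb,\operatorname{ord}_pa)}{S_p(0,0)}.
\]
Here $S_p(i,j)=\sum_{l\ge0}\sigma_{u_1,u_2}(p^{l+i})\sigma_{u_3,u_4}(p^{l+j})p^{-l}$ and $\sigma_{u,u'}(m)=\sum_{m_1m_2=m}m_1^{-u}m_2^{-u'}$.

By the maximum principle we may take $|u_j|=3^j/L$. The quotient of zeta-values is then $O(L^4)$, while $|\prod_{p\le T^2}S_p(0,0)|\asymp L^4$. If we replace the quotient by this product, orthogonality shows that $\Sigma$ becomes
\[
\EE\bigl(\cZ(Lu_1)\cZ(Lu_2)\overline{\cZ(L\bar u_3)\cZ(L\bar u_4)}\,|D|^2\bigr).
\]
H\"older's inequality completes the proof.
\end{proof}

\subsection{Proofs of Propositions \ref{P3} and \ref{P4}}

\begin{proof}[Proof of Proposition \ref{P3}]
The points lying in every $\cR_n$ contribute $O(e^{E_{n_1}})$, by \eqref{tr2} with $D=1$ and $r=0$. For any other $t$, let $n<N$ be the largest index with $t\notin\cR_n$. Then $t\in\cG_{n+1}$, and the integrand of $M_{k,\theta}(T)$ is at most $e^{E_{n+1}}|e^{zP_{n+1}}|^2$. If $t\in\cG_n$, we replace $P_{n+1}$ by $P_n$ at the cost of a factor $e^{2kn^{2/3}}$. Otherwise $|\Delta_n|>n^{2/3}$, and we apply \eqref{bad} to $\nu_{n+1}$.
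\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
For $\Re v\ge-81$, Lemma \ref{hoef} applies to $\log\cZ(v)-P_n$ with
\begin{equation}\label{gamma}
\gamma_p\ll\frac{\min(1,|v|\log p/L)}{\sqrt p}+\frac1p\quad(p\le X_n),\qquad\gamma_p\ll\frac1{\sqrt p}\quad(X_n<p\le T^2).
\end{equation}
Mertens' estimates give $\mu,\varsigma^2\ll\log(n+|v|)$. Hence $\|\cZ(v)e^{-P_n}\|_l\le(n+|v|)^{O_l(1)}$.

Write $W_\alpha(x)=\int\widehat W_\alpha(y')e^{-ixy'}dy'$. In the random model $Z_\alpha(iy)=\int\widehat W_\alpha(y')\cZ(iy+iy')\,dy'$, and so
\[
\|Z_\alpha(iy)e^{-P_n}\|_l\ll_{l,h}(n+|y|)^{O_l(1)}.
\]
If $\frac38$ is not in the list, then $\prod Z_{\alpha_i}(iy_i)$ has length at most $T^{1-h/2}$. The result follows from \eqref{tr2} and H\"older's inequality.

Otherwise let $\alpha_1=\alpha_2=\frac38$. By the inequality of the arithmetic and geometric means, we may assume $y_1=y_2=y$. If $|y|>\sqrt T$, use $Z_{3/8}(iy)e^{-P_n}\ll T^2\le y^4$ and the previous case.

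If $|y|\le\sqrt T$, use \eqref{Zzeta} and apply Lemma \ref{fourth} to $D=\cN\prod_{i\ge3}Z_{\alpha_i}(iy_i)$. This polynomial has length at most $T^{1/4-h/4}$, and its coefficients are bounded by a fixed divisor function. We conclude by \eqref{tr1} and H\"older's inequality.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T1}}}\label{S5}

We fix the constants in the following order. By \eqref{range} we have $k<3$, and we can choose $\eta\in(0,1)$ and $\vartheta\in(\frac12,1)$ with
\begin{equation}\label{eta}
\tfrac k2\bigl(\cos\theta+(0.999+4\eta)|\sin\theta|\bigr)<\vartheta.
\end{equation}
Take $\cB$ from Proposition \ref{P2}, and then $K\ge40$, $\e$ and $R$ from Proposition \ref{P1}. Choose $h$ so small that $12hR\le\e$, and that each $q_b$ with $b\in\cB$ varies by at most $\e/3$ on subintervals of $[0,1]$ of length $4h$. Take $A$ from Proposition \ref{P4}.

Since $S(t)\ll L$ and $\log|\zeta(s_0)|\le L$, there is an integer $N$ with $L\le N\ll L$ such that $2\Re z\log\zeta(s_0)\le\vartheta N$ on $[T,2T]$. Finally let $n_1$ be a large constant, and let $n_1\le n<N$. Implied constants may depend on $K,R,h$, but not on $n$. All these choices are uniform on compact subsets of \eqref{range}.

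\subsection{The sets $\cR_n$}
Put $Y=T^{1/10}$ and $\cE(v)=-\sum_{p\le Y}\log(1-p^{-s_0-v/L})$. With $\Pi(y)=\frac1\pi Kn/(K^2n^2+y^2)$, define
\[
\mathcal I=\int_{\mathbb R}|\cE(Kn+iy)-P_n|\,\Pi(y)\,dy,\qquad
\cM_\alpha=\int_{\mathbb R}\frac{|Z_\alpha(iy)e^{-P_n}|^2}{(1+|y|)^{A+2}}\,dy.
\]
Let $\cR_n$ be the set of $t\in\cG_n$ such that $\mathcal I\le n^{2/3}$ and $\prod_i\cM_{\alpha_i}\le e^n$ for every admissible list from $\cA$.

\begin{lemma}\label{meas}
We have $\nu_n(\cR_n^c)\ll n^Ae^{-n}$.
\end{lemma}

\begin{proof}
The finitely many conditions on the $\cM_\alpha$ are handled by Proposition \ref{P4} and Markov's inequality.

For $\mathcal I$, put $l_j=2^j$ and choose $J$ with $n\le l_J<2n$. Write $\cE(Kn+iy)-P_n=\sum_{j=0}^JD_j(y)+O(1)$ as follows. For $j<J$, the polynomial $D_j$ contains the terms belonging to $p$ and $p^2$ with $Y^{1/l_{j+1}}<p\le Y^{1/l_j}$. The polynomial $D_J$ contains those with $p\le Y^{1/l_J}$, together with $-P_n$.

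Each $D_j^{l_j}$ has length at most $Y^2$. By \eqref{tr2}, Lemma \ref{hoef} and \eqref{gamma}, the norm of $D_j(y)$ in $L^{2l_j}(\nu_n)$ is
\[
\ll\sqrt n\,e^{-Kn/(20l_j)}\quad(j<J),\qquad\ll\sqrt n\log(n+|y|)\quad(j=J).
\]
By the inequalities of Minkowski and Markov, $\int|D_j(y)|\Pi(y)\,dy\le n^{3/5}$ outside a set of $\nu_n$-measure at most $e^{-n}$. Since $J\ll\log n$, the lemma follows.
\end{proof}

For smooth $\varphi$ supported in $[-1,3]$, Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{smooth}
e^{-P_n}\sum_m(W_\alpha\varphi)\Bigl(\frac{\log m}L\Bigr)m^{-s_0}\ll\|\varphi\|_{C^{A+2}}\,\cM_\alpha^{1/2}.
\end{equation}
On $\cR_n$ we have $\cM_{3/8}\le e^{n/2}$. Take $\varphi(x)=e^{-vx}$ on $[0,2]$, cut off to the left of $0$ at scale $1/(1+|v|)$. This gives
\begin{equation}\label{modulus}
Z_{3/8}(v)e^{-P_n}\ll(1+|v|)^{A+2}e^{n/4}\qquad(t\in\cR_n,\ \Re v\ge0).
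\end{equation}

\begin{lemma}\label{right}
If $t\in\bigcap_{n\le m<N}\cR_m$, then $\log\zeta(s_0+(2Kn+iy)/L)=P_n+O(n^{2/3})$ for $|y|\le1$.
\end{lemma}

\begin{proof}
Let $\frac32Kn\le\Re v\le3Kn$ and $|\Im v|\le1$. The Poisson kernel at $v$ for the half-plane to the right of $Kn$ is at most $3\Pi$. Hence $|\cE(v)-P_n|\le3n^{2/3}$.

The Dirichlet polynomial $U(v)=Z_{3/8}(v)e^{-\cE(v)}-1$ is supported on integers exceeding $Y$. So $U(v)e^{v/10}$ is bounded in that half-plane. Subharmonicity and \eqref{modulus} give
\[
\log|U(v)|\le-\frac{Kn}{20}+3\Bigl(\frac n4+O(\log n)+\mathcal I\Bigr)\le-n.
\]
Since $|e^{\cE(v)}|=T^{o(1)}$, it follows from \eqref{Zzeta} that $|\zeta(s_0+v/L)e^{-\cE(v)}-1|\le\frac12$.

The same argument applies with any $m\in[n,N)$ in place of $n$, and the last inequality is trivial for $\Re v\ge2KN$. It therefore holds on the whole half-strip $\Re v\ge2Kn$, $|\Im v|\le1$. Thus $\log\zeta(s_0+v/L)=\cE(v)+O(1)$ there.
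\end{proof}

Write $\zeta(s)=\chi(s)\zeta(1-s)$, and put
\[
F(w)=|e^{-P_n}|\,\chi(s)^{-1/2}\zeta(s),\qquad s=s_0+2nw/L,\quad|w|\le R.
\]
Then $F$ is real on the imaginary axis, so $F(-\bar w)=\overline{F(w)}$. Since $n\ll L$, Stirling's formula gives $\chi(s)^{-1/2}=e^{nw+\omega(w)}$ with $\omega$ holomorphic and bounded.

\begin{lemma}\label{blocks}
For $t\in\cR_n$, the function $F$ has a representation \eqref{rep} with a $\cB$-profile of mass at most $0.999/(2\pi)$.
\end{lemma}

\begin{proof}
Put $f(\alpha)=n^{-1}\log^+\cM_\alpha$. Deleting the entries with $f=0$ leaves an admissible list admissible. So Proposition \ref{P2} applies to $f$ and yields a profile $q$. We prove \eqref{rep} for $q/2$.

Let $\psi$ be smooth, even and supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\psi(x-j)=1$. Put $J=1/(2h)$, $\psi_j(x)=\psi(x/h-j)$ and $V=\psi_0+\dots+\psi_{J-1}+\frac12\psi_J$. For $x\ge0$, the function $V$ passes from $1$ to $0$ on $[\frac12-h,\frac12+h]$, and $V'$ is symmetric about $\frac12$ there.

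The approximate functional equation \cite{HL} states that
\[
\zeta(s)=\sum_{m\le x}m^{-s}+\chi(s)\sum_{m\le y}m^{s-1}+O\bigl(x^{-\sigma}+(\Im s)^{1/2-\sigma}y^{\sigma-1}\bigr)
\]
for bounded $\sigma=\Re s$ and $x,y\ge1$ with $2\pi xy=\Im s$. Take $x=T^u$ with $|u-\frac12|\le h$. Replacing $y$ by $t/(2\pi x)$ changes at most one term, which the error absorbs. Now integrate against $-V'(u)\,du$. With $x_m=\log m/L$ and $\tau=L^{-1}\log(2\pi T/t)\in[0,h]$, we obtain
\[
\zeta(s)=\sum_mV(x_m)m^{-s}+\chi(s)\sum_mV(x_m+\tau)m^{s-1}+O\bigl(T^{-1/5}e^{2hRn}|e^{-nw}|\bigr).
\]
The error is holomorphic in $w$. It contributes to \eqref{rep} a term with $\xi=0$ and $g\ll e^{2hRn}$.

Split $V$ into the $\psi_j$. The two sums then contribute terms $e^{\pm n(1-2jh)w}g_j^\pm(w)$ to $F$. Up to a bounded factor, $g_j^+$ and $\overline{g_j^-}$ are the left side of \eqref{smooth}, with $\alpha=\alpha_j=\min((j+2)h,\frac38)$ and, respectively,
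\[
\varphi(x)=\psi_j(x)e^{-2(x-jh)nw},\qquad\varphi(x)=\psi_j(x+\tau)e^{2(x-jh)n\bar w}.
\]
Indeed $W_{\alpha_j}=1$ on the support of $\varphi$. Hence $g_j^\pm\ll n^{A+2}e^{4hRn+nf(\alpha_j)/2}$. By the choice of $h$ and the monotonicity of $q$ on $[0,1]$, we have $4hR\le\e/3$ and $f(\alpha_j)\le q(1-2jh)+\e/3$. This proves \eqref{rep}.
\end{proof}

\subsection{The upper bound}
Let $t\in\bigcap_{n\le m<N}\cR_m$. Lemma \ref{right} gives $\log|F(K)|=Kn+O(n^{2/3})$. By Lemma \ref{blocks} we may therefore apply Proposition \ref{P1}. Combining it with Lemma \ref{right}, we find
\[
|\Im(\log\zeta(s_0)-P_n)|\le\Bigl(\frac{0.999}4+\eta\Bigr)n+O(n^{2/3}).
\]
By \eqref{modulus} and \eqref{Zzeta}, we also have $\Re(\log\zeta(s_0)-P_n)\le n/4+O(1)$.

In view of \eqref{eta} and the choice of $N$, Proposition \ref{P3} applies with $E_n=\vartheta n$. Lemma \ref{meas} gives
\[
\frac{M_{k,\theta}(T)}{TL^{k^2}}\ll e^{n_1}+\sum_nn^Ae^{6n^{2/3}-(1-\vartheta)n},
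\]
and the series converges.

\subsection{The lower bound}
Let $n$ be a large constant, let $T$ be large in terms of $n$, and take $r=0$ in Lemma \ref{transfer}. By \eqref{taylor}, Lemma \ref{hoef} and independence,
\[
\EE|\cN|^2=\EE|e^{zP_n}|^2\prod_{m\ge n}(1+O(e^{-m}))\gg(L/n^4)^{k^2}.
\]
The mean value theorem and \eqref{bad} now give $\nu_n(\cG_n)\gg n^{-4k^2}$.

For $m\ge n$, the function $e^{z(2P_n-P_m)}$ is comparable in modulus on $\cG_n$ to
\[
\prod_{n\le l<m}e_l(2z\Delta_l)\prod_{l\ge m}e_l(z\Delta_l).
\]
The powers of $\Delta_l$ are orthogonal under $\EE$, so truncation lowers the mean square. Hence this polynomial has mean square $\ll L^{k^2}m^{O(1)}$. The Cauchy--Schwarz inequality and Lemma \ref{meas} give $\nu_n(\cR_m^c)\ll m^{O(1)}e^{-m/2}$. We can therefore fix $n$ so that $\cR=\bigcap_{n\le m<N}\cR_m$ has $\nu_n(\cR)\gg1$. From here on, constants may depend on $n$.

Let $t\in\cR$. By Lemmas \ref{right} and \ref{blocks}, $F\ll1$ on $|w|\le10K$ and $|F(K)|\gg1$. By Jensen's formula and the Borel--Carath\'eodory theorem,
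\[
\frac{F'}F(w)=\sum_j\frac1{w-w_j}+O(1)\qquad(|w-K|\le2K),
\]
where $w_j$ runs over the $O(1)$ zeros in $|w-K|\le4K$. Integrate horizontally and use Lemma \ref{right}. This shows that $\log\zeta(s_0+iy/L)=P_n+O(1)$ for all $y\in[-1,1]$ outside a set of measure $\frac12$. Therefore
\[
L\int_{[T,2T]\cap[t-1/L,\,t+1/L]}\exp\bigl(2\Re z\log\zeta(\tfrac12+it')\bigr)\,dt'\gg|e^{zP_n}|^2.
\]
Integrating over $t\in\cR$ gives $M_{k,\theta}(T)\gg TL^{k^2}$.\qed

\section{\textbf{Proof of Theorem \ref{T2}}}\label{S6}

In this section we assume RH, and all implied constants are absolute. We need an inequality of Soundararajan's type \cite{So} for every $\theta$.

\begin{proposition}\label{P5}
There is a function $w_\theta$ on $(0,1]$, with $w_\theta(u)=e^{-i\theta}+O(u)$ and $w_\theta(u)\ll1-u$, such that for $2\le X\le T$
\[
\Re e^{-i\theta}\log\zeta(s_0)\le\Re\sum_{2\le m\le X}\frac{\Lambda(m)}{m^{s_0}\log m}\,w_\theta\Bigl(\frac{\log m}{\log X}\Bigr)+c(\theta)\frac L{\log X}+O(1).
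\]
\end{proposition}

For $X=L^2$ the right side is at most $(\frac12c(\theta)+o(1))L/\log L$. For $\theta=0$ this is the bound of Chandee and Soundararajan \cite{CS}. For $\theta=\pm\frac\pi2$ it is that of Carneiro, Chandee and Milinovich \cite{CCM}. The proposition is essentially known in those cases; see also \cite{Hu}.

\begin{proof}
We integrate $\zeta'/\zeta$ along a curve. For $r>0$ put
\[
x=1+re^{i\theta},\qquad s=s_0+\frac{\log x}{\log X},\qquad\delta=\Re s-\tfrac12>0,\qquad G=\frac{\zeta'}\zeta(s).
\]
Let $g=\xi'/\xi-\zeta'/\zeta$, where $\xi$ is the completed zeta-function, and put $\ell=2\Re g(s)$. On the horizontal line through $s$ we have $g'\ll1/T$. Hence $\ell\le L+O(\delta/T)$. The Hadamard product and the functional equation give
\[
\Sigma_0:=\sum_\rho2\Re\frac1{s-\rho}=2\Re G+\ell,\qquad-\frac{\zeta'}\zeta(1-\bar s)=\bar G+\ell+O(\delta/T).
\]

Take the classical explicit formula
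\[
\sum_\rho\frac{X^{\rho-s}}{s-\rho}=\frac{\zeta'}\zeta(s)+\sideset{}{'}\sum_{m\le X}\frac{\Lambda(m)}{m^s}+\frac{X^{1-s}}{s-1}-\sum_{j\ge1}\frac{X^{-2j-s}}{s+2j},
\]
in which a term $m=X$ is halved. Multiply it by $X^{s-s_0}$, and subtract the corresponding identity at $1-\bar s$. By RH, the result is
\[
\Sigma_1:=\sum_\rho X^{\rho-s_0}\,2\Re\frac1{s-\rho}=xG+\frac{\bar G+\ell}{\bar x}+D+O(\delta/T),
\]
where $D=\sum_{m\le X}\Lambda(m)m^{-s_0}(x^{1-u_m}-\bar x^{\,u_m-1})$ and $u_m=\log m/\log X$.

Again by RH, $|\Sigma_1|\le\Sigma_0$, and so $\Sigma_0+\Re e^{-2i\theta}\Sigma_1\ge0$. Put $y=r+2\cos\theta$, so that $x+e^{2i\theta}=ye^{i\theta}$. The last inequality then reads
\[
-\Re\frac Gx\le\frac\ell y\Re\frac1{r+e^{-i\theta}}+\frac{\Re e^{-2i\theta}D}{y^2}+O\Bigl(\frac\delta{Ty^2}\Bigr).
\]
The integral of the left side over $r>0$ is $(\log X)\Re e^{-i\theta}\log\zeta(s_0)$. The error terms contribute $O(1/T)$, because $1\le|x|^2\le1+y^2$. The coefficient of $\ell$ is positive, and partial fractions give
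\[
\int_0^\infty\Re\frac{dr}{(r+2\cos\theta)(r+e^{-i\theta})}=c(\theta).
\]
This proves the inequality with
\[
w_\theta(u)=e^{-2i\theta}u\int_0^\infty\frac{x^{1-u}-\bar x^{\,u-1}}{y^2}\,dr.
\]

The numerator has modulus $2\sinh((1-u)\log|x|)$. So the integrand is $O(1-u)$ for $r\le1$, and the integral is $O(1-u)$ for $u\ge\frac12$. For $r\ge1$ the integrand is $e^{i\theta(1-u)}r^{-1-u}+O(r^{-2})$. Both estimates for $w_\theta$ follow.
\end{proof}

We now prove Theorem \ref{T2}. Write $c=c(\theta)$, $N=\lfloor L/\log L\rfloor$ and $n_1=\lceil C_0\kappa^3\rceil$. Consider the inequality
\begin{equation}\label{reg}
\Re e^{-i\theta}(\log\zeta(s_0)-P_n)\le cn+C_2n/\log n,
\end{equation}
where $C_2$ is a large absolute constant. For $n=N$ it holds for all $t$, by Proposition \ref{P5} with $X=T^{1/N}\ll L$. If $N\le n_1$, this gives $M_{k,\theta}(T)\le Te^{O(\kappa^4)}$, which suffices. Otherwise, for $n_1\le n<N$, let $\cR_n$ now be the set of $t\in\cG_n$ satisfying \eqref{reg}.

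Put $X=T^{1/n}$, $J=\lfloor\log n\rfloor$ and $u_j=1-j/(2J)$. Subtract $e^{-i\theta}P_n$ from the sum in Proposition \ref{P5}, and write the result as $\sum_{j=0}^JD_j+O(1)$. For $j<J$, the polynomial $D_j$ contains the primes $X^{u_{j+1}}<p\le X^{u_j}$. The polynomial $D_J$ contains the primes and prime squares up to $X^{1/2}$, together with $-e^{-i\theta}P_n$.

Since $\log X\ge J$, each block with $j<J$ has $\sum1/p\ll1/J$. On that block $w_\theta\ll(j+1)/J$. With $l_j=\lfloor(n-1)/u_j\rfloor$, Lemma \ref{hoef} gives
\[
\|D_j\|_{4l_j}\ll\sqrt n\,(j+1)J^{-3/2}\quad(j<J),\qquad\|D_J\|_{4l_J}\ll\sqrt{n\log n}.
\]
Let $\lambda=n\log n$. As $D_j^{l_j}$ has length at most $T^{1-1/n}$, \eqref{tr2} shows that $|D_j|\le\lambda^{u_j/2}\|D_j\|_{4l_j}$ outside a set of $\nu_n$-measure $O(\lambda^{2-n})$. We have $\lambda^{u_j/2}\le\sqrt\lambda\,e^{-j/4}$ and $u_J=\frac12$, so these bounds add up to $O(n/\log n)$. Hence $\nu_n(\cR_n^c)\ll\lambda^{3-n}$.

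Proposition \ref{P3} now yields
\[
\frac{M_{k,\theta}(T)}{TL^{k^2}}\ll e^{O(\kappa^4)}+\sum_{n\ge n_1}(n\log n)^{3-n}\exp\Bigl(2ckn+O\Bigl(\frac{kn}{\log n}\Bigr)\Bigr).
\]
The terms with $n\le e^{ck}$ contribute at most $\exp(O(\kappa e^{ck}))$. For the other terms $\log n\gg\kappa$. The $n$-th term is then at most $(C_3e^{2ck}/\kappa)^n/n!$ with $C_3$ absolute, so their sum is at most $\exp(C_3e^{2ck}/\kappa)$. Since $c\ge\log2$, we have $\kappa^4+\kappa e^{ck}\ll e^{2ck}/\kappa$, and the theorem follows.\qed

\end{document}
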